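\documentclass[preprint,prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Maximal range of entanglement harvesting in cosmic string spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far apart two static, Gaussian-switched detectors can be placed around a cosmic string and still harvest entanglement, at leading order, from a massless scalar field. For every deficit parameter $\nu>1$, gap $\Omega\ge0$ and duration $\sigma$, the largest geodesic separation over all detector positions obeys $|d_{\max}^2-(2\kappa_\nu\Omega\sigma^2)^2|\le35\sigma^2$. Here $\kappa_\nu=\sin(\pi/2\nu)/\sinh a$, where $\nu\sinh2a\tanh\nu a=2$. At large gap the string therefore extends the flat-spacetime range by exactly the factor $\kappa_\nu$. This factor is achieved by a symmetric pair on opposite sides of the string, and it lies between $1$ and $1.32$ for every tension. We also prove that, for detectors aligned parallel to any system of parallel strings of positive tension, thin or thick, the range is never enlarged and the concurrence is at most $\nu$ times its flat value. Conversely, any pair around a single thin string harvests at least $\nu$ times the flat concurrence evaluated at the length of the shortest connecting path that touches the string.
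\end{abstract}

\maketitle

\section{Introduction}

Two probes coupled locally to a quantum field can become entangled by drawing on the correlations of its vacuum~\cite{Valentini,Reznik,Pozas}. For Unruh-DeWitt detectors at rest in Minkowski spacetime, with gap $\Omega$ and Gaussian switching of width $\sigma$, this happens at large gap for separations up to about $2\Omega\sigma^2$~\cite{VerSteeg}. The range responds to expansion, acceleration and topology~\cite{VerSteeg,Nambu,Salton,Smith}, and harvesting can be strengthened by gravitational lensing~\cite{Caribe}. Most of these effects are known from numerical or saddle-point evaluations. Among the statements proved for all parameter values are the decrease of harvesting with temperature~\cite{Simidzija} and a recent criterion for the existence of an entangling gap in de Sitter spacetime~\cite{Bhattacharya}.

A straight cosmic string leaves spacetime locally flat but reduces the angle around it to $2\pi/\nu$~\cite{Vilenkin}. Ji, Zhang and Yu~\cite{Ji} studied harvesting in this background for three alignments of the detectors. They showed that the concurrence on the string is $\nu$ times its flat value. From numerical evaluations at selected parameters they also concluded that the string shortens the range for parallel alignment, that for orthogonal alignment on one side it lengthens the range only near the string, and that detectors on opposite sides always benefit. Izquierdo, Beltran and Arias~\cite{Izquierdo} examined axial, radial and angular separations for integer $\nu$, with a direct coupling between the detectors, and likewise found an enhancement near the string.

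These works leave open whether the observed trends hold for all parameters, and how large the range can be made when the detectors are placed freely. Since the concurrence on the string grows without bound with $\nu$, one might expect the range to do the same. We show that it does not, and we find its exact large-gap optimum with an error bound valid for every gap and every $\nu$ (Theorem~\ref{thm:range}). We also prove the three trends of Ref.~\cite{Ji}, two of them in a stronger form. Our method is to write the detector matrix elements as positive integrals of the heat kernel and to apply the Harnack inequality of Li and Yau~\cite{LiYau}. The optimum then follows from a sharp inequality for the Green function of a cone.

Section~\ref{sec2} sets up the heat-kernel formulas. Section~\ref{sec3} treats the three alignments in turn and then arbitrary positions, and Sec.~\ref{sec4} summarizes. The Green-function inequalities are derived in the Appendices. We set $\hbar=c=1$, and also $\sigma=1$ except where $\sigma$ is displayed.

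\section{The basic formulas}
\label{sec2}

A static system of parallel strings of positive tension has the metric $dt^2-dz^2-g_\Sigma$~\cite{Vilenkin,Gott,Letelier}. We take $\Sigma$ to be a complete surface that is smooth with nonnegative curvature, apart from finitely many conical points of angle less than $2\pi$. A geodesic disc of large radius $r$ is assumed to have area asymptotic to $\pi r^2/\nu$, with $1<\nu<\infty$. For a single thin string of tension $\mu$, the surface is a cone and $\nu=(1-4G_N\mu)^{-1}$.

The field is massless, minimally coupled and regular at the conical points. If $\Delta$ is the spatial Laplacian and $\omega=\sqrt{-\Delta}$, the vacuum Wightman function $W(t;\mathbf x,\mathbf x')$ is the kernel of $e^{-i\omega t}/2\omega$.

Two pointlike detectors $A$ and $B$ are at rest at geodesic distance $d>0$. They start in their ground states and have gap $\Omega\ge0$, coupling $\lambda$ and switching function $e^{-t^2/2}$. At order $\lambda^2$ their concurrence is~\cite{Smith,Ji}
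\begin{equation}
\C=2\max(0,\E),\qquad \E:=|X|-\sqrt{P_AP_B},
\end{equation}
where, for $D\in\{A,B\}$,
\begin{align}
P_D&=\sqrt\pi\lambda^2\int_{-\infty}^\infty dt\,e^{-t^2/4-i\Omega t}\,W(t;\mathbf x_D,\mathbf x_D),\\
X&=-2\sqrt\pi\lambda^2e^{-\Omega^2}\int_0^\infty dt\,e^{-t^2/4}\,W(-t;\mathbf x_A,\mathbf x_B)=:-(X_++iX_-).
\end{align}
All our statements refer to this order. The real quantities $X_+$ and $X_-$ come from the anticommutator and the commutator of the field, so $X_+$ is the part not due to communication~\cite{Tjoa}. A subscript $0$ on $P$, $X$, $\E$ or $\C$ denotes the Minkowski value.

The time integrals show that $P_D$ is a diagonal value of the kernel of $\pi\lambda^2e^{-(\Omega+\omega)^2}/\omega$, and that $X_+$ is an off-diagonal value of the kernel of $\pi\lambda^2e^{-\Omega^2-\omega^2}/\omega$. We now use the identities
\begin{align}
\frac{e^{-\omega^2-2\Omega\omega}}{\omega}&=\int_1^\infty\frac{ds}{\sqrt{\pi(s-1)}}\,e^{-\Omega^2/(s-1)}e^{-s\omega^2},\\
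\int_0^\infty dt\,e^{-t^2/4}\,\frac{\sin\omega t}{\omega}&=\int_0^1\frac{ds}{\sqrt{1-s}}\,e^{-s\omega^2},
\end{align}
and introduce the normalized heat kernel
\begin{equation}
k_{AB}(v):=(4\pi s)^{3/2}\,e^{s\Delta}(\mathbf x_A,\mathbf x_B)>0,\qquad v=1/s .
\end{equation}
With $N:=\lambda^2e^{-\Omega^2}/8\pi$ we obtain
\begin{equation}\label{rep}
\begin{gathered}
P_D=N\int_0^1\frac{k_{DD}(v)\,e^{-\Omega^2v/(1-v)}}{\sqrt{1-v}}\,dv,\\
X_+=N\int_0^1\frac{k_{AB}(v)}{\sqrt{1-v}}\,dv,\qquad
X_-=N\int_1^\infty\frac{k_{AB}(v)}{\sqrt{v-1}}\,dv .
\end{gathered}
\end{equation}
In Minkowski spacetime $k_{AB}=e^{-d^2v/4}$. Thus $\E_0(d)$ is strictly decreasing and vanishes at a single distance $d_0$, the flat harvesting range.

We need two known facts about the heat kernel. For any three points $A,O,B$ and $0<s_1<s$,
\begin{equation}\label{harnack}
k_{AB}(1/s)\ge k_{AO}(1/s_1)\exp\Big[-\frac{d(O,B)^2}{4(s-s_1)}\Big],
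\qquad \lim_{v\to0}k_{AB}(v)=\nu .
\end{equation}
On smooth manifolds of nonnegative Ricci curvature these are the Li--Yau Harnack inequality~\cite{LiYau} and Li's large-time limit~\cite{Li}. With conical points, $\Sigma\times\mathbb R$ is an Alexandrov space of nonnegative curvature, hence an $\mathrm{RCD}^*(0,3)$ space~\cite{Petrunin,ZhangZhu}, and both statements still hold~\cite{Jiang,JLZ}. Taking $O=B$ shows that
\begin{equation}\label{mono}
k_{AB}(v)\ \text{is nonincreasing and}\ k_{AB}(v)\le\nu .
\end{equation}
At a smooth point $k_{DD}(v)\to1$ as $v\to\infty$. Being analytic in $v$, the function $k_{DD}$ is then strictly decreasing, and $P_D<\nu P_0$.

\section{Bounds on harvesting in the cosmic string spacetime}
\label{sec3}

Except in Theorem~\ref{thm:par}, we consider one thin string. Let $\rho_A,\rho_B$ be the distances of the detectors from it, $z$ their axial separation and $\theta\in[0,\pi/\nu]$ their angular separation. Then
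\begin{equation}
d^2=\rho_A^2+\rho_B^2+z^2-2\rho_A\rho_B\cos\theta ,
\end{equation}
and the standard mode sum reads
\begin{equation}\label{bessel}
k_{AB}(v)=\nu\,e^{-(\rho_A^2+\rho_B^2+z^2)v/4}\sum_{j\in\mathbb Z}I_{\nu|j|}(\rho_A\rho_Bv/2)\,e^{ij\nu\theta}.
\end{equation}
If either point lies on the string, this reduces to $\nu e^{-d^2v/4}$.

The Laplace transform of $k_{AB}$ is $4\pi^2$ times the Euclidean Green function at imaginary time $\sqrt u$. It has the known closed form~\cite{Linet}
\begin{equation}\label{G}
G_{AB}(u):=\frac14\int_0^\infty k_{AB}(v)\,e^{-uv/4}\,dv
=\frac{\nu\sinh\nu\eta}{2\rho_A\rho_B\sinh\eta\,(\cosh\nu\eta-\cos\nu\theta)},
\end{equation}
where $\cosh\eta=\cos\theta+(u+d^2)/(2\rho_A\rho_B)$. The Laplace transform of a nonnegative function converges up to its first real singularity~\cite{Widder}, so Eq.~\eqref{G} holds for all $u>-d^2$. Writing $Z=\cosh\eta$, $c=\cos\theta$ and $T(\cosh\eta):=\cosh\nu\eta$, we also have
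\begin{equation}\label{GT}
G_{AB}=\frac1{2\rho_A\rho_B}\,\frac{T'(Z)}{T(Z)-T(c)} .
\end{equation}

\subsection{Detectors on the same side of the string}

\subsubsection{Parallel alignment}

\begin{theorem}\label{thm:par}
In any string background of Sec.~\ref{sec2}, let the detectors lie over the same point of $\Sigma$. Then
\begin{equation}
\C\le\nu\,\C_0(d).
\end{equation}
They harvest entanglement exactly when $d<d_\parallel$, for some $d_\parallel$ with $2\Omega<d_\parallel\le d_0$. If the point is not conical, then $d_\parallel<d_0$.
\end{theorem}

\begin{proof}
The heat kernel factorizes, so $k_{AB}=h(v)e^{-d^2v/4}$ with $h=k_{AA}=k_{BB}$. Choose $\varphi\in(0,\pi/2)$ such that $|X|=X_+\cos\varphi+X_-\sin\varphi$. By Eq.~\eqref{rep}, $\E=N\int_0^\infty gh\,dv$, where
\begin{equation}
\sqrt{|1-v|}\;g(v)=
\begin{cases}
e^{-d^2v/4}\cos\varphi-e^{-\Omega^2v/(1-v)},&v<1,\\
e^{-d^2v/4}\sin\varphi,&v>1.
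\end{cases}
\end{equation}
On $(0,1)$ the sign of $g$ is that of $v^{-1}\ln\cos\varphi-d^2/4+\Omega^2/(1-v)$, which increases strictly from $-\infty$. Hence there is a $v_0\in(0,1]$ such that $g<0$ below $v_0$ and $g>0$ above it. Since $h$ is nonincreasing,
\begin{equation}
\E\le h(v_0)\,N\int_0^\infty g\,dv\le h(v_0)\,\E_0(d).
\end{equation}
The second step is the Cauchy--Schwarz inequality for the flat values of $X_\pm$. As $0<h\le\nu$, this gives $\C\le\nu\C_0$. At a smooth point the first step is strict, so $\E<0$ at $d=d_0$.

Finally, Eq.~\eqref{rep} shows that $\E$ is continuous and strictly decreasing in $d$. It also shows that $|X|>X_+\ge P_A$ for $d\le2\Omega$.
\end{proof}

The factor $\nu$ cannot be improved, since it is attained on a single thin string~\cite{Ji}.

\subsubsection{Orthogonal alignment}

Let $\rho_A=l$, $\rho_B=l+d$ and $\theta=z=0$. At $l=0$ we have $X=\nu X_0$, $P_A=\nu P_0$ and $P_B<\nu P_0$, so $\E>0$ at $d=d_0$. By continuity the range exceeds $d_0$ for all sufficiently small $l$.

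For the far zone, fix $\nu$ and $\Omega$, keep $d$ in a compact subset of $(0,\infty)$, and let $l=\rho_A\to\infty$. The orientation of the pair may be arbitrary. Equation~\eqref{harnack} with $O=A$ and $s_1\to0$ gives $\delta k:=k_{AB}-e^{-d^2v/4}\ge0$. By Eq.~\eqref{GT},
\begin{equation}
\int_0^\infty\delta k\,e^{-uv/4}\,dv=\frac2{\rho_A\rho_B}\,\partial_Z\ln\frac{T(Z)-T(c)}{Z-c}.
\end{equation}
The logarithmic derivative is analytic near $Z=c=1$, where it equals $(\nu^2-1)/6$. Since $\delta k\ge0$, it follows that for some $\epsilon>0$
\begin{equation}
\int_0^\infty\delta k\,dv=\frac{\nu^2-1}{3l^2}+O(l^{-3}),\qquad
\int_0^\infty\delta k\,e^{\epsilon l^2v}\,dv=O(l^{-2}).
\end{equation}
The same estimates hold for $k_{DD}-1$. Together with $\delta k\le\nu$, the second estimate makes the correction from $v>1/2$ in Eq.~\eqref{rep} exponentially small. For $v<1/2$ the weights are $1+O(v)$. Thus $P_A$, $P_B$ and $X_+$ all receive the same leading correction, while $X_-$ receives none, and
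\begin{equation}
\E=\E_0(d)-\frac{N(\nu^2-1)}{3l^2}\Big(1-\frac{|\mathrm{Re}\,X_0|}{|X_0|}\Big)+O(l^{-3}).
\end{equation}
The bracket is positive, so the string inhibits harvesting. Theorem~\ref{thm:range} below excludes large $d$ for all $l$, and hence the range is smaller than $d_0$ once $l$ is large. This proves the dual role observed in Ref.~\cite{Ji} for every $\nu$ and $\Omega$.

\subsection{Detectors on opposite sides of the string}

Since the polar angle has period $2\pi/\nu$, opposite sides correspond to $\theta=\pi/\nu$. Reference~\cite{Ji} uses an angular difference $\pi$, which is equivalent for odd $\nu$. For even $\nu$ it is equivalent to $\theta=0$, so the divergence found there at equal radii is that of two coincident detectors. In that work the flat comparison is made at the separation $\rho_A+\rho_B$. The following bound holds at every angle, and so covers both conventions.

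\begin{theorem}\label{thm:opp}
Let $L=\sqrt{(\rho_A+\rho_B)^2+z^2}$ be the length of the shortest path from $A$ to $B$ that touches the string. For all positions, all $\nu>1$ and all $\Omega\ge0$,
\begin{equation}
\C\ge\nu\,\C_0(L).
\end{equation}
\end{theorem}

\begin{proof}
Let the path touch the string at $O$, and let its two segments have lengths $L_1$ and $L_2$. If both are positive, apply Eq.~\eqref{harnack} with $s_1=sL_1/L$ and $k_{AO}(1/s_1)=\nu e^{-L_1^2/4s_1}$. This gives $k_{AB}(v)\ge\nu e^{-L^2v/4}$, which is an equality if one of the lengths vanishes. Equation~\eqref{rep} now yields $|X|\ge\nu|X_0(L)|$, while Eq.~\eqref{mono} yields $P_D\le\nu P_0$.
\end{proof}

Unless both detectors are on the string, the proof gives $\E>\nu\E_0(L)$, so harvesting persists beyond $L=d_0$. For parallel alignment at distance $l$ from the string, the two theorems combine into
\begin{equation}
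\nu\,\C_0\big(\sqrt{d^2+4l^2}\big)\le\C\le\nu\,\C_0(d).
\end{equation}

\subsection{Arbitrary positions and the maximal range}

The length $L$ generally exceeds the actual distance between the detectors. The intrinsic measure of range is $d_{\max}$, the supremum of the geodesic distance $d$ over all positions with $\C>0$. Define
\begin{equation}\label{kappa}
\kappa_\nu:=\frac{\sin(\pi/2\nu)}{\sinh a},\qquad\text{where }a>0\text{ solves}\quad\nu\sinh2a\,\tanh\nu a=2 .
\end{equation}
The solution is unique, since the left side increases from $0$ to $\infty$.

\begin{theorem}\label{thm:range}
Let $\nu>1$ and $\Omega\ge0$.
\begin{enumerate}
\item[(i)] If $d^2\ge4\kappa_\nu^2\Omega^2+35$, then $\C=0$, wherever the detectors are placed.
\item[(ii)] If $\rho_A=\rho_B$, $z=0$, $\theta=\pi/\nu$ and $2\le d^2\le4\kappa_\nu^2\Omega^2-30$, then $X_+>\sqrt{P_AP_B}$, and so $\C>0$.
\end{enumerate}
Consequently, with $\sigma$ restored,
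\begin{equation}\label{main}
\big|\,d_{\max}^2-(2\kappa_\nu\Omega\sigma^2)^2\big|\le35\,\sigma^2 .
\end{equation}
Moreover, $1<\kappa_\nu^2<1.74$, so that $\kappa_\nu<1.32$.
\end{theorem}

It is known from saddle-point evaluations that at large gap $X$ is governed by the equal-time Wightman function, and $P_D$ by its value at imaginary time $2\Omega$~\cite{Nambu,Salton}. We replace these approximations by inequalities that hold uniformly in position, and then apply the following result, which is derived in the Appendices.

\begin{lemma}
For all positions of $A$ and $B$,
\begin{equation}\label{sharp}
G_{AB}(0)^2\le G_{AA}(d^2/\kappa_\nu^2)\;G_{BB}(d^2/\kappa_\nu^2),
\end{equation}
with equality when $\rho_A=\rho_B$, $z=0$ and $\theta=\pi/\nu$. In addition, $1<\kappa_\nu^2<1.74$, and
\begin{equation}\label{scal}
(u+d^2)^2\,G_{AB}(u)\ \text{is nondecreasing in }u,\qquad \sqrt u\,G_{DD}(u)\ \text{is decreasing in }u .
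\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We first show that
\begin{gather}
4N\,G_{DD}(4\Omega^2+6)\le P_D<4N\,G_{DD}(4\Omega^2),\label{Pb}\\
X_+\ge4N\,G_{AB}(2),\qquad |X|\le4N\,G_{AB}(-6)\quad\text{if }d^2>6 .\label{Xb}
\end{gather}
The substitution $v=y/(1+y)$ gives
\[
P_D=N\int_0^\infty k_{DD}\Big(\frac y{1+y}\Big)\,e^{-\Omega^2y}\,(1+y)^{-3/2}\,dy .
\]
The lower bound in Eq.~\eqref{Pb} follows from Eq.~\eqref{mono} and $1+y\le e^y$. The upper bound follows on dropping the factor $e^{-\omega^2}$ from the spectral expression for $P_D$.

For Eq.~\eqref{Xb}, note that a nonnegative nonincreasing function is a superposition of indicators of intervals $[0,v]$. It therefore suffices to compare the integrals of the weights over such intervals. For $X_+$ this integral is $2-2\sqrt{1-v}$ when $v\le1$ and $2$ afterwards. It is at least $2-2e^{-v/2}$, which proves the first bound.

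Next, $|X|\le X_++X_-$, and the weight of the sum is $|1-v|^{-1/2}$. For $v\le1$ its integral is a power series with positive coefficients whose value at $v=1$ is $2$. Hence
\[
2-2\sqrt{1-v}\le v+\tfrac14v^2+\tfrac34v^3\le v+\tfrac34v^2+\tfrac38v^3\le\tfrac23\big(e^{3v/2}-1\big).
\]
For $v>1$ the integral is $2+2\sqrt{v-1}\le\frac94+4(v-1)\le\frac23(e^{3v/2}-1)$, where we used $e^{3/2}>4.4$. The weight may thus be replaced by $e^{3v/2}$, which proves the second bound.

(i) Write $\kappa=\kappa_\nu$ and $\tau^2=4\Omega^2+6$. Since $6\kappa^2<11$, the hypothesis gives $d^2\ge\kappa^2\tau^2+24$. By Eqs.~\eqref{sharp}--\eqref{Xb},
\begin{equation}
|X|\le\frac{4N\,G_{AB}(0)}{(1-6/d^2)^2}
\le\frac{4N\sqrt{G_{AA}(d^2/\kappa^2)\,G_{BB}(d^2/\kappa^2)}}{(1-6/d^2)^2}
\le\frac{\kappa\tau\,\sqrt{P_AP_B}}{d\,(1-6/d^2)^2}.
\end{equation}
Since $d^2(1-6/d^2)^4\ge d^2-24\ge\kappa^2\tau^2$, we obtain $\E\le0$.

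(ii) Now Eq.~\eqref{sharp} is an equality, $P_A=P_B$ and $d/\kappa<2\Omega$. Therefore
\begin{equation}
X_+\ge\frac{4N\,G_{AB}(0)}{(1+2/d^2)^2}=\frac{4N\,G_{AA}(d^2/\kappa^2)}{(1+2/d^2)^2}
>\frac{2\kappa\Omega\,P_A}{d\,(1+2/d^2)^2}.
\end{equation}
For $d^2\ge2$ we have $d^2(1+2/d^2)^4\le d^2+30\le4\kappa^2\Omega^2$, so $X_+>P_A$.

Part (i) gives the upper bound in Eq.~\eqref{main}. Part (ii) gives the lower bound when $4\kappa^2\Omega^2\ge32$, and otherwise the lower bound is trivial.
\end{proof}

In Minkowski spacetime $G_{AB}(u)=1/(u+d^2)$, so Eqs.~\eqref{Pb} and~\eqref{Xb} give $d_0^2\le4\Omega^2+12$. We also know that $d_0>2\Omega$. Hence
\begin{equation}
d_{\max}/d_0=\kappa_\nu+O\big((\Omega\sigma)^{-2}\big),
\end{equation}
uniformly in $\nu$. Equation~\eqref{kappa} gives
\begin{equation}
\begin{gathered}
\kappa_\nu=1+\frac{\nu-1}2\Big[1+\frac{\ln(1+\sqrt2)}{\sqrt2}\Big]+O\big((\nu-1)^2\big),\\
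\kappa_2=\sqrt{\frac{1+\sqrt5}2}\approx1.272,\qquad
\lim_{\nu\to\infty}\kappa_\nu=\frac\pi{2y_*}\approx1.309,
\end{gathered}
\end{equation}
where $y_*\tanh y_*=1$. By part (ii), the gain comes from the anticommutator term alone. The optimal detectors sit at a distance of about $\Omega\sigma^2/\sinh a$ from the string and are joined by two shortest geodesics, one on each side of it.

\section{Conclusion}
\label{sec4}

We have optimized the harvesting range over all static positions around a thin cosmic string. At large gap the range is $\kappa_\nu$ times its flat value, and this is achieved by a symmetric pair on opposite sides. A heavy string can thus multiply the amount of entanglement by an arbitrarily large factor, but it extends the large-gap range by less than $32\%$.

The trends found numerically in Ref.~\cite{Ji} for the range hold for all $\nu>1$ and $\Omega\ge0$. The reduction for parallel alignment depends only on the sign of the curvature, so it also holds for thick and multiple strings. The enhancement of the concurrence for opposite sides, with the separation measured through the string, is always by a factor of at least $\nu$.

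These results concern identical detectors with simultaneous Gaussian switching at leading order. The constant $35$ in Eq.~\eqref{main} is not optimal. For $\Omega\sigma$ of order one, Eq.~\eqref{main} bounds the range independently of $\nu$ but does not identify the best placement.

\appendix

\section{The derivation of Eq.~\eqref{scal} and the reduction to opposite sides}
\label{appA}

By continuity we may assume $\rho_A,\rho_B>0$. Define
\begin{equation}
H(x):=\nu\tanh\alpha\,\coth\nu\alpha,\qquad x=\tanh^2\alpha\in[0,1].
\end{equation}
On the diagonal, Eq.~\eqref{G} becomes
\begin{equation}\label{diag}
u\,G_{DD}(u)=H(x_D),\qquad x_D=\frac u{u+4\rho_D^2}.
\end{equation}
Thus $\sqrt u\,G_{DD}=\nu\coth\nu\alpha/\sqrt{u+4\rho_D^2}$ with $\sinh\alpha=\sqrt u/2\rho_D$, and this decreases in $u$.

Let $\zeta(Z):=\eta^2$, continued analytically to $Z>-1$, so that $\zeta(c)=-\theta^2$. This function is increasing and concave, because
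\begin{equation}\label{zeta}
\zeta'(Z)=\frac{2\eta}{\sinh\eta}=\int_0^\infty\frac{2\,dy}{Z+\cosh y}.
\end{equation}
The partial-fraction expansion of Eq.~\eqref{G} is
\begin{equation}
G_{AB}=\frac1{2\rho_A\rho_B}\sum_{j\in\mathbb Z}\frac{\zeta'(Z)}{\zeta(Z)+(\theta+2\pi j/\nu)^2}.
\end{equation}
By Eq.~\eqref{zeta}, $(Z-c)\zeta'(Z)$ increases with $Z$. Each denominator is concave in $Z$ and nonnegative at $Z=c$, so its ratio to $Z-c$ is nonincreasing. Since $Z-c$ is proportional to $u+d^2$, this completes the proof of Eq.~\eqref{scal}.

Put $K:=\kappa_\nu^2$. Appendix~\ref{appB} shows that $K>1$. Equation~\eqref{sharp} is equivalent to
\begin{equation}\label{goal}
R:=\frac{T'(Z)\,(Z-c)}{T(Z)-T(c)}\le K\sqrt{H(x_A)H(x_B)},
\end{equation}
where $Z$ is evaluated at $u=0$, and $x_A,x_B$ at $u=d^2/K=2\rho_A\rho_B(Z-c)/K$. Fix $\rho_A,\rho_B,z$, and regard both sides as functions of $c$ on the enlarged interval $[\cos(\pi/\nu),Z]$.

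The right side is concave in $c$. Indeed, $uG_{DD}(u)=\nu+\int_0^\infty k'_{DD}(v)e^{-uv/4}dv$ is concave in $u$ by Eq.~\eqref{mono}, and a geometric mean of positive concave functions is concave.

The left side is convex in $c$. To see this, put $f=T'$, so that $f(\cosh\eta)=\nu\sinh\nu\eta/\sinh\eta$. The product formula for $\sinh$ gives
\[
\frac{d\ln f}{d\zeta}=\sum_{j\ge1}\Big[\frac1{\zeta+j^2\pi^2/\nu^2}-\frac1{\zeta+j^2\pi^2}\Big],
\]
which is positive and decreasing for $\zeta>-\pi^2/\nu^2$. Since $\zeta$ is concave, $f$ is increasing and log-concave on $(\cos(\pi/\nu),\infty)$. Convexity of $R$ is then a special case of a theorem of Ball~\cite{Ball}, and can be checked directly. With $I=\int_c^Zf$ and $y=(Z-c)f'(c)/f(c)>0$,
\[
\partial_c^2\,\frac{Z-c}I=\frac{f(c)}{I^3}\big[(y-2)I+2(Z-c)f(c)\big].
\]
This is positive for $y\ge2$. For $y<2$, log-concavity gives $I\le(Z-c)f(c)(e^y-1)/y$. The bracket is then nonnegative because $(2-y)(e^y-1)\le2y$, which is the inequality $\tanh(y/2)\le y/2$.

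It therefore suffices to prove Eq.~\eqref{goal} at the two endpoints. At $c=Z$ it reads $1\le K$. The other endpoint is $\theta=\pi/\nu$, which is treated in Appendix~\ref{appC}.

\section{The derivation of the bounds on $H$ and $\kappa_\nu$}
\label{appB}

We use the abbreviations
\begin{equation}
S=\sin^2\frac\pi{2\nu},\qquad q=\frac1S-1,\qquad p=\frac{\nu^2-1}3,\qquad R_*=\nu^2S .
\end{equation}
The definition~\eqref{kappa} is equivalent to
\begin{equation}\label{Kdef}
K\,H(x_*)=R_*,\qquad x_*=\frac S{K+S}.
\end{equation}

\emph{Shape of $H$.} We have $H(0)=1$, $H'(0)=p$, $H(1)=\nu$ and $H\ge\nu\sqrt x$. The logarithmic slope
\begin{equation}
\frac{xH'}H=\frac12\Big(1-\frac{\nu\sinh2\alpha}{\sinh2\nu\alpha}\Big)
\end{equation}
lies in $(0,\frac12)$ and increases with both $\alpha$ and $\nu$. Hence $\ln H$ is convex in $\ln x$, and $KH\big(w/(K+w)\big)$ increases with $K$ at fixed $w>0$. Since $H$ increases with $\nu$, so does $H'$. At $\nu=2$ we have $H=1+x$, so on $[0,1)$ we get $0<H'<1$ for $\nu<2$ and $H'>1$ for $\nu>2$.

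Direct differentiation gives the Riccati equation
\begin{equation}\label{ric}
2x(1-x)H'=(1-x)H-H^2+\nu^2x .
\end{equation}
Differentiating it twice yields
\begin{equation}
2x(1-x)H'''+(3-7x+2H)H''=2H'(1-H').
\end{equation}
For $\nu<2$ this gives $H''(0)>0$. At a first zero of $H''$ in $(0,1)$ it would give $H'''>0$, which is impossible. The same argument applies for $\nu>2$ with the signs reversed. Thus $H$ is convex for $\nu\le2$ and concave for $\nu\ge2$.

\emph{Rational bounds.} For $b\ge0$ let $M_b(x)=1+px/(1+bx)$. Then
\begin{equation}\label{res}
(1-x)M_b-M_b^2+\nu^2x-2x(1-x)M_b'=\frac{px^2\,[5b+1-p+b(3b-1)x]}{(1+bx)^2}=:E(x).
\end{equation}
By Eq.~\eqref{ric}, the difference $\delta=H-M_b$ satisfies $\delta(0)=0$ and
\[
2x(1-x)\delta'+(H+M_b-1+x)\delta=E .
\]
The coefficient of $\delta$ is positive. If $E\ge0$ on an interval $[0,x_1]$, then $\delta$ increases wherever it is negative there, so it cannot become negative. Likewise $E\le0$ implies $\delta\le0$.

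The bracket in Eq.~\eqref{res} is affine in $x$. It equals $5b-(\nu^2-4)/3$ at $x=0$ and $[(3b+2)^2-\nu^2]/3$ at $x=1$. For $b=(\nu^2-4)/18$ it equals $b[(3b-1)x-1]$. Therefore
\begin{align}
H&\ge M_b&&\text{on }[0,1],\ \text{if }b\ge\max\Big\{0,\frac{\nu^2-4}{15},\frac{\nu-2}3\Big\},\label{low}\\
H&\le M_{(\nu^2-4)/18}&&\text{if }\nu\ge2\text{ and }\nu^2x\le6 .\label{up}
\end{align}

\emph{The constants $q$ and $R_*$.} The function $\gamma(y)=\csc^2y-y^{-2}=\frac13+\frac{y^2}{15}+\cdots$ is a series in $y^2$ with positive coefficients, and $1/S=4\nu^2/\pi^2+\gamma(\pi/2\nu)$. Since $4/\pi^2>1/3$, the difference $q-p$ is convex in $\nu$. Its values at $\nu=1,\frac32,2,3$ are $0,-\frac1{12},0,\frac13$. Hence
\begin{equation}\label{qp}
q\le p\ \text{ on }[1,2],\qquad q\le p-\frac{\nu-1}6\ \text{ on }[1,\tfrac32],\qquad q\le p+\frac{\nu-2}3\ \text{ on }[2,3].
\end{equation}
Also $R_*=\frac{\pi^2}4[1-S\gamma(\pi/2\nu)]$. Using $\gamma\ge\frac13$, and $\gamma(\pi/2\nu)\le2-16/\pi^2$ for $\nu\ge2$, we find
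\begin{equation}\label{Rb}
R_*\le2.47-0.82S\quad(\nu>1),\qquad R_*\ge2.46-0.92S\quad(\nu\ge2).
\end{equation}

\emph{Lower bounds on $K$.} For $\nu\le2$ we have $q\le p\le\nu-1$, so $K>R_*/\nu=\nu/(1+q)\ge1$.

For $\nu\ge2$ and a trial value $K_1\ge1$, Eq.~\eqref{Kdef} shows that $K\ge K_1$ if $K_1H\big(S/(K_1+S)\big)\le R_*$. By Eq.~\eqref{up} it is enough that
\begin{equation}
R_*^2+(11K_1+14S)R_*-18K_1^2-8K_1S\ge0 .
\end{equation}
Replacing $R_*$ by $2.46-0.92S$ decreases the left side and makes it a concave quadratic in $S$. For $K_1=1.61$ its values at $S=0$ and $S=\frac12$ are $2.9604$ and $0.3222$. For $K_1=\frac53$ its values at $S=0$ and $S=\frac14$ are $1.1516$ and $0.3279$. Thus
\begin{equation}\label{Klow}
K\ge1.61\quad(\nu\ge2),\qquad K\ge\tfrac53\quad(\nu\ge3).
\end{equation}

\emph{Upper bound on $K$.} In the same way, Eq.~\eqref{low} shows that $K<K_2$ whenever the following expression is negative:
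\begin{align*}
&R_*^2+(7K_2+8S)R_*-12K_2^2-4K_2S&&\text{for }\nu\ge2,\text{ using }b=(\nu^2-4)/12,\\
&(2K_2+3S)R_*-3K_2^2-2K_2S&&\text{for }\nu\le2,\text{ using }b=0 .
\end{align*}
For $K_2=1.74$, Eq.~\eqref{Rb} bounds the first by $-0.1457-1.2384S-5.8876S^2$ and the second by $-0.4872+1.0764S-2.46S^2$. Both are negative for $S\ge0$, so $K<1.74$.

\section{The derivation of Eq.~\eqref{sharp} for opposite sides}
\label{appC}

Let $\theta=\pi/\nu$, with $\eta$ evaluated at $u=0$, and put
\begin{equation}
x=\tanh^2\frac\eta2,\qquad w=S+(1-S)x=S(1+qx),\qquad n=\frac Kw\ge K .
\end{equation}
With $L$ as in Theorem~\ref{thm:opp}, one finds $d^2=wL^2$, $4\rho_A\rho_B=(1-x)L^2$ and $2(\rho_A^2+\rho_B^2)\le(1+x)L^2$. The left side of Eq.~\eqref{goal} becomes
\begin{equation}
R(x)=\frac{\nu^2w}{H(x)}=\frac{R_*(1+qx)}{H(x)} .
\end{equation}
Equation~\eqref{diag} at $u=d^2/K=L^2/n$ gives
\begin{equation}\label{xi}
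\frac1{x_Ax_B}\le1+2n(1+x)+n^2(1-x)^2=(1+n)^2+nx(2-2n+nx)=:\xi^{-2}.
\end{equation}
Since $\ln H$ is increasing and convex in $\ln x$, we have $\sqrt{H(x_A)H(x_B)}\ge H(\xi)$. It remains to prove that
\begin{equation}\label{one}
R(x)\le K\,H(\xi),\qquad0\le x\le1 .
\end{equation}
The value $x=0$ corresponds to $\rho_A=\rho_B$ and $z=0$. There $x_A=x_B=\xi=x_*$, and Eq.~\eqref{Kdef} gives the equality stated in the Lemma.

\subsection{The case $1<\nu\le2$}

By Eq.~\eqref{low} with $b=0$,
\begin{equation}\label{Rsmall}
R\le K\,H(x_*)\,\frac{1+qx}{1+px}.
\end{equation}
Since $n\ge1$,
\[
\xi^{-2}-(1+n)^2-x^2=x(n-1)\big[(n+1)x-2n\big]\le0 .
\]
Also $x_*^{-1}=1+n(1+qx)$, so $x_*^{-2}\ge(1+n)^2+4qx$ and $x_*\le\frac12$. Therefore $\xi^{-2}\le x_*^{-2}+x^2-4qx$.

If $\nu\ge\frac32$, then $q\ge\frac13$ and so $\xi\ge x_*$. Equation~\eqref{one} follows from Eq.~\eqref{Rsmall} and $q\le p$.

If $\nu\le\frac32$, we use $\xi\ge x_*(1+x/4)^{-1/2}\ge x_*(1-x/8)$. By convexity of $H$,
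\[
x_*H'(x_*)\le\tfrac12H'(\tfrac12)\le H(1)-H(\tfrac12)\le\nu-1-\tfrac p2\le\tfrac23(\nu-1).
\]
The tangent at $x_*$, together with $H(x_*)\ge1$, then gives $H(\xi)\ge H(x_*)[1-(\nu-1)x/12]$. On the other hand, Eq.~\eqref{qp} and $1+px\le2$ give $(1+qx)/(1+px)\le1-(\nu-1)x/12$. This proves Eq.~\eqref{one}.

\subsection{The case $2\le\nu\le3$}

If $\beta\ge0$ and $n(2-n)\le2\beta(1+n)$, then Eq.~\eqref{xi} gives $\xi^{-1}\le1+n+\beta x$. As $w\le1$, it follows that
\begin{equation}\label{xib}
\xi\ge\xi_\beta(x):=\frac w{K+w+\beta x}.
\end{equation}
We may take $\beta=\frac18$ when $n\ge1.61$, $\beta=\frac19$ when $n\ge\frac53$, and $\beta=0$ when $n\ge2$. For $\nu\ge2$ the derivative $\xi_\beta'=[(1-S)K-\beta S]/(K+w+\beta x)^2$ is positive and decreasing. Since $H$ is increasing and concave, the function
\[
\Phi_\beta(x):=K\,H(\xi_\beta(x))
\]
is concave, with $\Phi_\beta(0)=R_*$.

For $2\le\nu\le3$, take $\beta=\frac18$, as allowed by Eq.~\eqref{Klow}, and take $b=(\nu-2)/3$ in Eq.~\eqref{low}. Then
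\begin{equation}\label{U}
R\le U(x):=R_*\,\frac{(1+qx)(1+bx)}{1+(p+b)x}.
\end{equation}
By Eq.~\eqref{qp}, $q\le p+b$. Hence $U$ is an affine function plus a nonnegative multiple of $1/[1+(p+b)x]$, and is convex. Its endpoint values are $U(0)=R_*$ and $U(1)=\nu$, so it suffices to show that $\Phi_{1/8}(1)\ge\nu$.

Since $\coth\nu\alpha\ge\coth3\alpha$, we have $H(y)/\nu\ge(1+3y)/(3+y)$. At $y=\xi_{1/8}(1)=1/(K+\frac98)$ this gives
\[
\frac{\Phi_{1/8}(1)}\nu\ge\frac{K(8K+33)}{24K+35}\ge1 .
\]
The last step is $8K^2+9K\ge35$, which holds for $K\ge1.61$.

\subsection{The case $\nu\ge3$}

Now $S\le\frac14$ and $K\ge\frac53$. We split the interval $S\le w\le1$ at $w=3S$.

\emph{The range $w\le3S$.} Here $n>2$, so we may take $\beta=0$. Define $b$ by $bS=0.18-0.36S$. By Eq.~\eqref{Rb},
\[
(q-p)S=1-\frac{R_*+2S}3\le bS,\qquad\frac{\nu^2-4}{15}\,S=\frac{R_*-4S}{15}\le bS .
\]
Also $(\nu-2)/3\le(\nu^2-4)/15$. Thus Eq.~\eqref{U} holds with this $b$, and it gives $R\le R_*(1+bx)$. This affine function agrees with the concave function $\Phi_0$ at $x=0$. It remains to compare them at $w=3S$, that is, at $x_1=2S/(1-S)$.

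On one side, $bx_1\le0.36(1-S)$, so for $S\le\frac14$
\[
R_*(1+bx_1)\le(2.47-0.82S)(1.36-0.36S)\le3.36-1.92S .
\]
On the other side, we lower $K$ to $\frac53$, use $H\ge M_{(\nu^2-4)/15}$, and apply Eq.~\eqref{Rb}:
\[
\Phi_0(x_1)\ge\frac53\Big[1+\frac{15(R_*-S)}{25+33S+3R_*}\Big]\ge\frac53\Big[1+\frac{36.9-28.8S}{32.38+30.24S}\Big].
\]
The last expression exceeds $3.36-1.92S$, because
\[
36.9-28.8S-(1.016-1.152S)(32.38+30.24S)\ge4-22.3S+34S^2>0 .
\]

\emph{The range $w\ge3S$.} We use $H(y)\ge\nu\sqrt y$ on both sides of Eq.~\eqref{one}. It then suffices that $K^2x\xi\ge w^2$. By Eq.~\eqref{xib} this follows from $x\ge w/K+w(w+\beta x)/K^2$, and since $K\ge\frac53$ it follows from
\begin{equation}\label{last}
(25-9\beta w)\,x\ge15w+9w^2 .
\end{equation}

For $w\le\frac56$ we have $n\ge2$ and take $\beta=0$. Since $x=(w-S)/(1-S)$, the difference of the two sides of Eq.~\eqref{last} is then concave in $w$. It is positive at $w=1$. It is also positive at $w=3S$, because $9(1-S)(5+9S)\le49<50$. Hence it is positive in between.

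For $w\ge\frac56$ we take $\beta=\frac19$ and use $x\ge(4w-1)/3$. The difference is then at least $(1-w)(31w-25)/3\ge0$.

This proves Eq.~\eqref{one} for all $\nu>1$ and completes the proof of the Lemma.

\begin{thebibliography}{99}
\bibitem{Valentini} A.~Valentini, Phys. Lett. A \textbf{153}, 321 (1991).
\bibitem{Reznik} B.~Reznik, Found. Phys. \textbf{33}, 167 (2003).
\bibitem{Pozas} A.~Pozas-Kerstjens and E.~Mart\'in-Mart\'inez, Phys. Rev. D \textbf{92}, 064042 (2015).
\bibitem{VerSteeg} G.~Ver Steeg and N.~C.~Menicucci, Phys. Rev. D \textbf{79}, 044027 (2009).
\bibitem{Nambu} Y.~Nambu, Entropy \textbf{15}, 1847 (2013).
\bibitem{Salton} G.~Salton, R.~B.~Mann and N.~C.~Menicucci, New J. Phys. \textbf{17}, 035001 (2015).
\bibitem{Smith} E.~Mart\'in-Mart\'inez, A.~R.~H.~Smith and D.~R.~Terno, Phys. Rev. D \textbf{93}, 044001 (2016).
\bibitem{Caribe} J.~G.~A.~Carib\'e, R.~H.~Jonsson, M.~Casals, A.~Kempf and E.~Mart\'in-Mart\'inez, arXiv:2303.01402.
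\bibitem{Simidzija} P.~Simidzija and E.~Mart\'in-Mart\'inez, Phys. Rev. D \textbf{98}, 085007 (2018).
\bibitem{Bhattacharya} D.~Bhattacharya, J.~Yang, M.~Zhang and R.~B.~Mann, arXiv:2609.29992.
\bibitem{Vilenkin} A.~Vilenkin, Phys. Rev. D \textbf{23}, 852 (1981).
\bibitem{Ji} Y.~Ji, J.~Zhang and H.~Yu, JHEP \textbf{06} (2024) 161, arXiv:2401.13406.
\bibitem{Izquierdo} W.~Izquierdo, J.~Beltran and E.~Arias, arXiv:2407.17389.
\bibitem{LiYau} P.~Li and S.-T.~Yau, Acta Math. \textbf{156}, 153 (1986).
\bibitem{Gott} J.~R.~Gott, Astrophys. J. \textbf{288}, 422 (1985).
\bibitem{Letelier} P.~S.~Letelier, Class. Quantum Grav. \textbf{4}, L75 (1987).
\bibitem{Tjoa} E.~Tjoa and E.~Mart\'in-Mart\'inez, Phys. Rev. D \textbf{104}, 125005 (2021).
\bibitem{Li} P.~Li, Ann. of Math. \textbf{124}, 1 (1986).
\bibitem{Petrunin} A.~Petrunin, M\"unster J. Math. \textbf{4}, 53 (2011).
\bibitem{ZhangZhu} H.-C.~Zhang and X.-P.~Zhu, Comm. Anal. Geom. \textbf{18}, 503 (2010).
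\bibitem{Jiang} R.~Jiang, J. Math. Pures Appl. \textbf{104}, 29 (2015), arXiv:1405.0684.
\bibitem{JLZ} R.~Jiang, H.~Li and H.~Zhang, Potential Anal. \textbf{44}, 601 (2016), arXiv:1407.5289.
\bibitem{Linet} B.~Linet, Phys. Rev. D \textbf{35}, 536 (1987).
\bibitem{Widder} D.~V.~Widder, \emph{The Laplace Transform} (Princeton University Press, 1941), Chap.~II.
\bibitem{Ball} K.~Ball, Studia Math. \textbf{88}, 69 (1988).
\end{thebibliography}

\end{document}
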